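\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\begin{document}

\title[Projective or Trivial Galois Cohomology]{When is the Cohomology
of a Finite Galois Extension Projective or Trivial?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
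Let $p$ be any prime and $E/F$ any finite Galois extension, with group
$G$. We prove that $H^n(G_E,\Fp)$ is a projective $\Fp[G]$-module as
soon as it is free over each subgroup of order $p$, and we give a
necessary and sufficient condition in terms of one restriction and one
corestriction map. When $F$ contains a primitive $p$th root of unity,
we show that projectivity passes from each positive degree to all
higher degrees, except possibly from degree $1$ to degree $2$ when
$p=2$. For such $F$ we also decide when the action of $G$ is trivial,
and we show that triviality is always inherited. For $G$ of order $p$
the criteria are due to Lemire, Min\'a\v{c}, and Swallow.
\end{abstract}


\maketitle

\parskip=7pt plus 2pt minus 2pt

Let $p$ be a prime, $E/F$ a finite Galois extension with group $G$, and
$G_E\triangleleft G_F$ the absolute Galois groups. Lemire,
Min\'a\v{c}, and Swallow \cite{LMS} determined when $H^n(G_E,\Fp)$ is a
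free or a trivial $\Fp[G]$-module, assuming that $|G|=p$ and that $F$
contains a primitive $p$th root of unity $\xi_p$. With Schultz they
later treated cyclic $p$-groups for odd $p$, restricting the dimensions
of the indecomposable summands and finding a decomposition under an
embedding hypothesis \cite{LMSS}. For noncyclic groups the results
known to us concern degree one and special groups or fields; see for
instance \cite{E,HMNST}. In this paper we remove all hypotheses on $G$
and $F$ from the freeness theorem of \cite{LMS}, and we extend the
other three main theorems of that paper to all finite groups.

Fix a discrete $G_F$-module $T$ of order $p$, for example $\Fp$, and
write $H^n(K)=H^n(G_K,T)$ for $F\subset K\subset E$. Whenever we assume
that $\xi_p\in F$, we take $T=\Fp$ and write $(a)\in H^1(K)$ for the
Kummer class of $a\in K^\times$. Define $\eps\in H^1(G_F,\Fp)$ by
\begin{equation*}
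    \eps=(-1)\ \text{ if $p=2$ and $\chr F\neq 2$},\qquad
    \eps=0\ \text{ otherwise}.
\end{equation*}
Let $L$ be the fixed field of a Sylow $p$-subgroup $S$ of $G$.
Throughout, $n\ge 1$, and modules need not be finitely generated.

Our main result is the following.

\begin{theorem}\label{th:proj}
    For every prime $p$ and every finite Galois extension $E/F$, these
    conditions are equivalent:
    \begin{enumerate}
        \item $H^n(E)$ is a projective $\Fp[G]$-module
        \item $H^n(E)$ is a free $\Fp[C]$-module for every subgroup
        $C\subset G$ of order $p$
        \item $H^n(L)=\cor H^n(E)+\eps\cup H^{n-1}(L)$, and
        $\eps\cup-$ is injective on the kernel of
        $\res\colon H^n(L)\to H^n(E)$
        \item $H^n(K)=\cor H^n(E)\oplus
        \ker\big(\res\colon H^n(K)\to H^n(E)\big)$ for every
        intermediate field $K$.
    \end{enumerate}
\end{theorem}

If $G$ is a $p$-group, then $L=F$ and projective means free. The case
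$|G|=p$, $\xi_p\in F$ amounts to \cite[Theorem~1]{LMS}.

The central implication is (2)$\implies$(1). For a general
$\Fp[G]$-module, projectivity is detected on elementary abelian
subgroups, by Chouinard's theorem \cite{C}, but it is not detected on
subgroups of order $p$. The implication also fails if $G_F$ is replaced
by an arbitrary pro-$p$-group (section~\ref{se:ex}). A result of
similar shape, on the surjectivity of trace maps of commutative rings,
is due to Aljadeff \cite{Al}.

We record two consequences. The first extends the four conditions that
\cite{LMS} gives for odd $p$.

\begin{corollary}\label{co:four}
    Let $\xi_p\in F$, and if $p=2$ let $\sqrt{-1}\in F$. Then these
    conditions are equivalent:
    \begin{enumerate}
        \item $H^n(E)$ is a projective $\Fp[G]$-module
        \item $(a)\cup H^{n-1}(K)=0$ whenever $K$ is an intermediate
        field with $[E:K]=p$ and $E=K(\sqrt[p]{a})$
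        \item $\res\colon H^n(L)\to H^n(E)$ is injective
        \item $\cor\colon H^{n-1}(E)\to H^{n-1}(L)$ is surjective.
    \end{enumerate}
\end{corollary}

\begin{corollary}\label{co:milnor}
    In every characteristic, including $p$, the reduced Milnor
    $K$-group $K^M_n(E)/p$ is a projective $\Fp[G]$-module if and only
    if it is free over every subgroup of order $p$.
\end{corollary}

We turn to higher degrees. For $|G|=p$, freeness is shown in
\cite[Theorem~2]{LMS} to be hereditary if $p>2$, or if $p=2$ and
$E=F(\sqrt a)$ with $a$ a sum of two squares. On the other hand, for
$\Q_2(\sqrt{-1})/\Q_2$ and $p=2$ the module $H^1(E)$ is free and
$H^2(E)$ is not \cite[\S 3]{LMS}. It turns out that these are the only
degrees in which heredity can fail. This sharpens \cite{LMS} already
for quadratic extensions.

\begin{theorem}\label{th:projher}
    Let $\xi_p\in F$ and $m\ge n$. If $H^n(E)$ is a projective
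    $\Fp[G]$-module then so is $H^m(E)$, except possibly when
    \begin{equation*}
        p=2,\quad n=1,\quad m=2,\quad\text{and}\quad
        |G|\equiv 2 \pmod 4.
    \end{equation*}
\end{theorem}

Triviality of the action can be tested on cyclic subgroups of
prime-power order. A subgroup $\Gal(E/K)$ of order prime to $p$ acts
trivially exactly when $H^n(E)=\res H^n(K)$, and subgroups of order $p$
are treated in \cite[Theorem~3]{LMS}. The next theorem covers all the
remaining cases.

\begin{theorem}\label{th:triv}
    Let $\xi_p\in F$ and let $G=\langle\sigma\rangle$ have order
    $q=p^k>2$. Choose $\delta\in E^\times$ with
    $\sigma^{q/p}\delta=\xi_p\delta$. Then $G$ acts trivially on
    $H^n(E)$ if and only if
    \begin{gather*}
        H^n(E)=\res H^n(F)+(\delta)\cup\res H^{n-1}(F)\\
        \text{and}\qquad (\sigma\delta/\delta)\cup\res H^{n-1}(F)=0.
    \end{gather*}
\end{theorem}

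\begin{theorem}\label{th:trivher}
    Let $\xi_p\in F$ and let $G$ be arbitrary. If $G$ acts trivially on
    $H^n(E)$, then it acts trivially on $H^m(E)$ for all $m\ge n$.
\end{theorem}

In section~\ref{se:bk} we deduce from the Bloch-Kato Conjecture, now a
theorem, that modules of cocycles lift to integral modules with
vanishing $H^1$. This is a cochain form of Hilbert's Theorem~90 for
motivic complexes. The idea of applying Tate cohomology to those
complexes is not new: see Kahn \cite{K} and Acquista \cite{Ac}, who,
following Koya, combines Hilbert~90 with the Nakayama-Tate criterion to
study surjective norm maps. The additional ingredients here are
Propositions~\ref{pr:detect} and \ref{pr:perm} in
section~\ref{se:lem}, which control such modules by subgroups of order
$p$. We prove Theorems~\ref{th:proj} and \ref{th:projher} and the
corollaries in section~\ref{se:proj}, give examples in
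section~\ref{se:ex}, and prove Theorems~\ref{th:triv} and
\ref{th:trivher} in section~\ref{se:triv}.

\section{Bloch-Kato and Modules of Cocycles}\label{se:bk}

We need two deep results. The first is due to Rost and Voevodsky.

\begin{theorem}[\cite{Vo1,Vo2}]\label{th:bk}
    If $\chr K\neq p$, the norm residue map
    $K^M_m(K)/p^s\to H^m(G_K,\mu_{p^s}^{\otimes m})$ is bijective for
    all $m\ge 0$ and $s\ge 1$.
\end{theorem}

In particular $H^m(G_K,\Q_p/\Z_p(m))\cong K^M_m(K)\otimes\Q_p/\Z_p$ is
divisible, and if $\xi_p\in K$ the ring $H^*(G_K,\Fp)$ is generated in
degree one. The second result is used only for
Theorem~\ref{th:projher}.

\begin{theorem}[{\cite[Theorem~3.3]{OVV}}]\label{th:ovv}
    If $\chr K=0$, the annihilator in $H^*(G_K,\F_2)$ of a nonzero
    symbol $(a_1)\cup\dots\cup(a_r)$ is generated, as an ideal, by its
    elements of degree one.
\end{theorem}

We also recall that a field of characteristic $p$ has cohomological
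$p$-dimension at most $1$ \cite[\S VI.1]{NSW}.

\begin{lemma}\label{le:div}
    For each $m\ge 0$ there is a discrete $G_F$-module $W$, isomorphic
    to $\Q_p/\Z_p$ as a group, such that $W[p]\cong T$ and $H^m(G_K,W)$
    is divisible for all intermediate fields $K$.
\end{lemma}

\begin{proof}
    Let $W_0=\Q_p/\Z_p(m)$ if $\chr F\ne p$, and let $W_0=\Q_p/\Z_p$
    otherwise. Then $H^m(G_{K'},W_0)$ is divisible for every finite
    separable $K'/F$. In characteristic not $p$ this was noted above.
    In characteristic $p$ it is clear for $m=0$, and for $m\ge1$ it
    follows from $H^{m+1}(G_{K'},\Fp)=0$.

    The module $T$ is the twist of $W_0[p]$ by a character
    $\omega\colon G_F\to\Fp^\times$. Let $W$ be the twist of $W_0$ by
    the Teichm\"uller lift of $\omega$. Each $K$ has a separable
    extension $K'$ of degree prime to $p$ over which $W=W_0$, and the
    corestriction maps $H^m(G_{K'},W)$ onto $H^m(G_K,W)$.
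\end{proof}

For a discrete $G_F$-module $W$, let $D^m(W)$ be the group of
continuous $G_E$-equivariant maps $G_F^{m+1}\to W$, with the
homogeneous differential $d$ and the usual cup product. The group $G$
acts by $(gf)(x)=gf(g^{-1}x)$. Sending $f$ to
\begin{equation*}
    (g,y_1,\dots,y_m)\mapsto g^{-1}f(g,gy_1,\dots,gy_m)
\end{equation*}
identifies $D^m(W)$ with the group of continuous maps
$G\times G_F^m\to W$, where $G$ acts by translation in the first
variable. So $D^m(W)$ is an induced $G$-module, and it is divisible if
$W$ is. Let $B^m(W)\subset Z^m(W)\subset D^m(W)$ be the coboundaries
and the cocycles.

For a subgroup $U=\Gal(E/K)$, put $N_U=\sum_{g\in U}g$. The complex
$D^*(W)^U$ computes $H^*(G_K,W)$, and the maps $\res$ and $\cor$
between $K$ and $E$ are induced by the inclusion and by $N_U$
\cite[\S I.5]{NSW}. Since $D^{m-1}(W)^U=N_UD^{m-1}(W)$, we have
\begin{equation}\label{eq:HK}
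    H^m(G_K,W)=Z^m(W)^U/N_UB^m(W).
\end{equation}

When $W=T$ we write simply $D^m$, $Z^m$, $B^m$. Then $D^m$ is a free
$\Fp[G]$-module, and there are exact sequences
\begin{equation}\label{eq:ses}
    \begin{gathered}
    0\to Z^{n-1}\to D^{n-1}\to B^n\to 0,\\
    0\to B^n\to Z^n\to H^n(E)\to 0.
    \end{gathered}
\end{equation}
(They play the role of the motivic triangle in \cite[\S 2]{OVV}.) For
$U=\Gal(E/K)$ set
\begin{align*}
    A^m(U)&=H^m(K)/\cor H^m(E),\\
    R^m(U)&=\ker\big(\res\colon H^m(K)\to H^m(E)\big).
\end{align*}
By \eqref{eq:HK} and \eqref{eq:ses}, these are Tate cohomology groups:
\begin{equation}\label{eq:AR}
    \begin{gathered}
    A^m(U)=\Hh^0(U,Z^m),\\
    R^{m+1}(U)=\Hh^0(U,B^{m+1})\cong H^1(U,Z^m).
    \end{gathered}
\end{equation}

Call a $G$-module $X$ \emph{coflasque} if it has no $p$-torsion and
$H^1(U,X)=0$ for all subgroups $U$. Two $\Fp[G]$-modules are
\emph{stably isomorphic} if they become isomorphic after projective
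modules are added to them. An $\Fp[G]$-module is \emph{of coflasque
type} if it is stably isomorphic to $X/pX$ for some coflasque $X$.
These properties are preserved by restriction to subgroups.

\begin{lemma}\label{le:lift}
    For each $m\ge0$ the module $Z^m$ is of coflasque type.
\end{lemma}

\begin{proof}
    Take $W$ from Lemma~\ref{le:div} and put $Y=Z^m(W)$. Then
    $Y[p]=Z^m$. The group $Y$ is divisible, being an extension of
    $H^m(G_E,W)$ by $B^m(W)$. For $U=\Gal(E/K)$, the group $\Hh^0(U,Y)$
    is killed by $|U|$, and by \eqref{eq:HK} it is a quotient of the
    divisible group $H^m(G_K,W)$. Hence it is zero.

    Choose an exact sequence $0\to X\to P\to Y\to 0$ with $P$ a free
    $\Z[G]$-module. Then $X$ is torsion-free and
    $H^1(U,X)\cong\Hh^0(U,Y)=0$. The snake lemma for multiplication by
    $p$ gives an exact sequence $0\to Z^m\to X/pX\to P/pP\to 0$, which
    splits because $P/pP$ is free.
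\end{proof}

We will also need a cochain formula for the product with a character.

\begin{lemma}\label{le:cup}
    Let $U=\Gal(E/K)=\langle\sigma\rangle$ be a nontrivial cyclic
    $p$-group, and let $\chi\colon G_K\to U\to\Fp$ be the character
    with $\chi(\sigma)=1$. Every $w\in(Z^m)^U$ has the form
    $(\sigma-1)c$ with $c\in D^m$. For any such $c$, the cocycle $dc$
    is fixed by $U$, and $[dc]=-\chi\cup[w]$ in $H^{m+1}(K)$.
\end{lemma}

\begin{proof}
    Choose a function $f\colon G\to\Fp$ with $f(\sigma^{-1}g)=f(g)+1$,
    and view it in $D^0(\Fp)$. Then $(\sigma-1)f=1$, and $df$ is a
    $U$-fixed cocycle representing $-\chi$. We have
    $(\sigma-1)(f\cup w)=w$. If also $(\sigma-1)c=w$, then $c-f\cup w$
    is fixed by $U$, and its differential is $dc-df\cup w$.
\end{proof}

\section{Lemmas on Coflasque Modules}\label{se:lem}

In this section $G$ is any finite $p$-group, and $C$ always denotes a
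subgroup of order $p$. We use the criteria of Nakayama and Tate
\cite[Chapter~IX, Theorems~5 and 6]{S}:
\begin{itemize}
    \item An $\Fp[G]$-module $V$ is free if and only if
    $\Hh^i(G,V)=0$ for one value of $i$.
    \item A $G$-module $X$ without $p$-torsion is cohomologically
    trivial if and only if $\Hh^i(G,X)=0$ for two consecutive values of
    $i$, and if and only if $X/pX$ is free.
\end{itemize}
If $X$ is coflasque then, since $p$ kills $\Hh^0(C,X)$ and
$H^1(C,X)=0$,
\begin{equation}\label{eq:modp}
    \Hh^0(C,X)\cong\Hh^0(C,X/pX).
\end{equation}

When $G=\langle\sigma\rangle$ is cyclic of order $q\ge p$, we put
$t=\sigma-1$ and $h=q/p$. In $\Fp[G]$ we have $N_G=t^{q-1}$,
$N_C=t^{q-h}$, and $\Fp[C]=\Fp[t^h]$. Every $\Fp[G]$-module is a direct
sum of modules $J_\ell=\Fp[t]/(t^\ell)$, $1\le\ell\le q$, with unique
multiplicities. If $\ell<q$ then $J_\ell$ is not free over $C$: it is
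the direct sum of the cyclic $\Fp[C]$-modules generated by
$1,t,\dots,t^{\min(h,\ell)-1}$, and the last of these has dimension
less than $p$.

\subsection{Detection on Subgroups of Order $p$}\

\begin{proposition}\label{pr:detect}
    Let $X$ be coflasque. If $\Hh^0(C,X)=0$ for all $C$, then $X$ is
    cohomologically trivial, and so $X/pX$ is free.
\end{proposition}

\begin{proof}
    The hypotheses make $X$ cohomologically trivial over each $C$. If
    $G$ is cyclic, then $X/pX$ is free over $C$, hence free over $G$ by
    the remark above. In general it is enough to show that
    $\Hh^0(G,X)=0$.

    Suppose that $G=\langle\sigma,\tau\rangle\cong(\Z/p\Z)^2$. Let
    $\Oc=\Z[\zeta]$, where $\zeta$ is a complex primitive $p$th root of
    unity. For a nontrivial character
    $\psi\colon G\to\langle\zeta\rangle$, let $\Oc_\psi$ be $\Oc$ with
    $G$ acting through $\psi$. With $C=\ker\psi$, we have $\Z$-split
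    exact sequences
    \begin{gather*}
        0\to\Oc_\psi\to\Z[G/C]\to\Z\to0,\\
        0\to\Z\to\Z[G/C]\to\Oc_\psi\to0.
    \end{gather*}
    By Shapiro's lemma $\Hh^*(G,\Z[G/C]\otimes X)=0$. Hence for all $i$
    \begin{equation*}
        \Hh^{i-1}(G,X)\cong\Hh^i(G,\Oc_\psi\otimes X)\cong
        \Hh^{i+1}(G,X).
    \end{equation*}
    In particular, for every nontrivial $\psi$,
    \begin{equation}\label{eq:psi}
        H^1(G,\Oc_\psi\otimes X)\cong\Hh^0(G,X),\qquad
        H^2(G,\Oc_\psi\otimes X)=0.
    \end{equation}

    Now let $I=\Oc[y]/(y^p-1)$, with $\sigma$ acting as $\zeta$ and
    $\tau$ as $y$. There is a $\Z$-split exact sequence
    \begin{equation*}
        0\to\Z[G/\langle\sigma\rangle]\to\Z[G]\to I\to0,
    \end{equation*}
    so $\Hh^*(G,I\otimes X)=0$. The ideals
    $I_j=I\cdot\prod_{0\le i<j}(y-\zeta^i)$ form a filtration
    $I=I_0\supset I_1\supset\dots\supset I_p=0$. Its quotients are
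    $I_j/I_{j+1}\cong\Oc_{\psi_j}$, where $\psi_j(\sigma)=\zeta$ and
    $\psi_j(\tau)=\zeta^j$. They are $\Z$-free, and each $\psi_j$ is
    nontrivial. Therefore \eqref{eq:psi} gives $H^2(G,I_1\otimes X)=0$.
    In the exact sequence
    \begin{equation*}
        H^1(G,I\otimes X)\to H^1(G,\Oc_{\psi_0}\otimes X)\to
        H^2(G,I_1\otimes X)
    \end{equation*}
    both outer terms vanish, and the middle term is $\Hh^0(G,X)$.

    The proposition is now proved for $|G|\le p^2$, and we continue by
    induction on $|G|$. Choose $C$ central. The $G/C$-module $X^C$ is
    coflasque, because inflation is injective on $H^1$. Since
    $X^C=N_CX$, we have
    \begin{equation*}
        \Hh^0(U/C,X^C)=\Hh^0(U,X)\qquad\text{for } C\subset U\subset G.
    \end{equation*}
    This group vanishes when $|U|=p^2$. So the induction hypothesis
    applies to $X^C$, and taking $U=G$ gives $\Hh^0(G,X)=0$.
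\end{proof}

For $p=2$ we shall need a version in which the groups $\Hh^0(C,X)$ do
not vanish. Let $\Delta_C$ be the quotient by $C$ of the normalizer of
$C$ in $G$.

\begin{proposition}\label{pr:perm}
    Let $Z$ be of coflasque type, and suppose that $\Hh^0(C,Z)$ is a
    free $\Fp[\Delta_C]$-module for all $C$. Then $Z$ is stably
    isomorphic to a direct sum of modules of the form $\Fp[G/C]$.
\end{proposition}

\begin{proof}
    We may assume that $Z=X/pX$ with $X$ coflasque. Take one $C$ from
    each conjugacy class. Using \eqref{eq:modp}, choose elements of
    $X^C$ that represent an $\Fp[\Delta_C]$-basis of $\Hh^0(C,X)$. Each
    of them defines a $G$-map $\Z[G/C]\to X$. Let $f\colon P\to X$ be
    the sum of all these maps.

    The group $\Hh^0(C,\Z[G/C'])$ is the $\Fp$-space with basis
    $(G/C')^C$. It is zero if $C'$ is not conjugate to $C$, and it is
    $\Fp[\Delta_C]$ if $C'=C$. So $f$ is bijective on $\Hh^0(C,-)$ for
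    every $C$. As $H^1(C,P)=H^1(C,X)=0$, periodicity shows that $f$ is
    bijective on $\Hh^i(C,-)$ for all $i$.

    Each $\Z[G/C]$ embeds in $\Z[G]$ with torsion-free quotient, so $P$
    embeds in this way in a free $\Z[G]$-module $P'$. Together with $f$
    this gives an exact sequence
    \begin{equation}\label{eq:cone}
        0\to P\to X\oplus P'\to X'\to0.
    \end{equation}
    Here $X'$ is an extension of $P'/P$ by $X$, so it has no
    $p$-torsion. Moreover $\Hh^*(C,X')=0$ for all $C$.

    We claim that $X'$ is coflasque. For a subgroup $U$, the group
    $H^1(U,X')$ is the kernel of $H^2(U,P)\to H^2(U,X)$. An element
    $\alpha$ of this kernel restricts to zero in $H^2(C,P)$ for every
    $C\subset U$, since $f$ is injective there. Now $P$ is a direct sum
    of $U$-modules $\Z[U]$ and $\Z[U/C]$ with $C\subset U$, and the
    Shapiro isomorphism $H^2(U,\Z[U/C])\to H^2(C,\Z)$ factors through
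    restriction to $C$. Hence every component of $\alpha$ is zero,
    which proves the claim.

    By Proposition~\ref{pr:detect}, $X'/pX'$ is free. The sequence
    \eqref{eq:cone} stays exact modulo $p$, and then it splits. So
    $X/pX$ is stably isomorphic to $P/pP$.
\end{proof}

\subsection{Cyclic Groups}\

Related restrictions on the summands of Galois cohomology appear, for
odd $p$, in \cite[Theorem~1.1 and \S 3]{LMSS}.

\begin{lemma}\label{le:cyclic}
    Let $G$ be cyclic of order $q\ge p$ and let $Z$ be of coflasque
    type. Then $Z=Z'\oplus Z''$ with $t^hZ'=0$ and $Z''$ free.
\end{lemma}

\begin{proof}
    If $q=p$, the hypothesis of Proposition~\ref{pr:perm} holds
    automatically, and its conclusion is the lemma.

    In general we first show that $Z^G\to\Hh^0(C,Z)^G$ is surjective.
    Projective summands do not affect this, so by \eqref{eq:modp} it is
    enough to prove the same statement for a coflasque module $X$. The
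    obstruction lies in $H^1(G/C,N_CX)$. If $N_Cx$ is killed by the
    norm of $G/C$, then $N_Gx=0$. Since $H^1(G,X)=0$ we have $x\in tX$,
    and so $N_Cx\in tN_CX$. Thus $H^1(G/C,N_CX)=0$.

    Let $J_\ell$ be a summand of $Z$ with $\ell<q$. Then
    $\Hh^0(C,J_\ell)$ is nonzero, and hence so is its $G$-fixed part.
    By the surjectivity just proved, the socle $J_\ell^G$ is not
    contained in $N_CJ_\ell$. Hence $N_CJ_\ell=0$, and $J_\ell$ has no
    nonzero free $\Fp[C]$-summand. By the case $q=p$, applied to $Z$ as
    a $C$-module, $C$ acts trivially on $J_\ell$. That is,
    $t^hJ_\ell=0$.
\end{proof}

\section{When is Galois Cohomology Projective?}\label{se:proj}

We return to $G=\Gal(E/F)$, and we begin by expressing condition (3) of
Theorem~\ref{th:proj} as the freeness of a second module. Choose a
cocycle $e\in Z^1(\Fp)^G$ representing $\eps$, with $e=0$ if $p>2$.
Then $e\cup-$ commutes with $G$ and with $d$. Define $Q$ by the exact
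sequence
\begin{equation}\label{eq:Q}
    0\to Z^{n-1}\xrightarrow{z\,\mapsto\,(e\cup z,\,z)}
    Z^n\oplus D^{n-1}\to Q\to0.
\end{equation}
By \eqref{eq:AR}, its cohomology sequence for the Sylow subgroup $S$
reads
\begin{equation*}
    A^{n-1}(S)\xrightarrow{\eps\cup-}A^n(S)\to\Hh^0(S,Q)\to
    R^n(S)\xrightarrow{\eps\cup-}R^{n+1}(S).
\end{equation*}
Condition (3) says that the first map is surjective and the last is
injective. Therefore
\begin{equation}\label{eq:three}
    \text{condition (3) holds}\iff Q\text{ is a free
    $\Fp[S]$-module}.
\end{equation}

The next lemma treats subgroups of order $p$. When $\xi_p\in F$ it is
essentially \cite[Theorem~1]{LMS}, and part (i) is Voevodsky's exact
sequence \cite[Proposition~5.2]{Vo1} in the form used there. We give a
proof valid for all $F$ and $T$.

\begin{lemma}\label{le:orderp}
    Let $C=\Gal(E/K)=\langle\sigma\rangle$ have order $p$, and let
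    $\chi$ be as in Lemma~\ref{le:cup}.

    \textup{(i)} The map $\chi\cup-\colon A^m(C)\to R^{m+1}(C)$ is
    bijective for all $m\ge0$.

    \textup{(ii)} These conditions are equivalent:
    \begin{itemize}
        \item[(a)] $H^n(E)$ is free over $C$
        \item[(b)] $Q$ is free over $C$
        \item[(c)] $\eps\cup-\colon A^{n-1}(C)\to A^n(C)$ is bijective
        \item[(d)] the natural map $R^n(C)\to A^n(C)$ is bijective.
    \end{itemize}
\end{lemma}

\begin{proof}
    (i). By Lemma~\ref{le:cup} and \eqref{eq:AR}, the map $-\chi\cup-$
    is identified with the map $\Hh^0(C,Z^m)\to H^1(C,Z^m)$ that sends
    $w$ to the cocycle $\sigma\mapsto w$. This map is defined for every
    $\Fp[C]$-module, and it is bijective for trivial modules and for
    free modules. By Lemmas~\ref{le:lift} and \ref{le:cyclic}, $Z^m$ is
    the sum of a trivial and a free $\Fp[C]$-module.

    (ii). We have $\chi\cup(\chi-\eps)=0$ in $H^2(G_K,\Fp)$. For $p>2$
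    this is graded commutativity. For $p=2$ it is the relation
    $(a)\cup(-a)=0$ if $\chr K\neq2$, and otherwise the whole group is
    zero. By (i) with coefficients $\Fp$, the class $\chi-\eps$ is a
    corestriction from $E$. By the projection formula, the map in (c)
    is therefore the composite
    \begin{equation*}
        A^{n-1}(C)\xrightarrow{\chi\cup-}R^n(C)\to A^n(C).
    \end{equation*}
    So (c) and (d) are equivalent, by (i).

    The maps in (c) and (d) are those induced on $\Hh^0(C,-)$ by
    $e\cup-\colon Z^{n-1}\to Z^n$ and by the inclusion $B^n\to Z^n$.
    Hence (b) implies (c), and (a) implies (d).

    Conversely, assume (c) and (d). If $p>2$, then
    $A^{n-1}(C)=A^n(C)=0$, so $Z^{n-1}$ and $Z^n$ are free over $C$.
    Then (a) and (b) follow from \eqref{eq:ses} and \eqref{eq:Q}. If
    $p=2$, then $\Hh^i(C,V)\cong V^C/(\sigma-1)V$ for every $i$,
    naturally in the $\F_2[C]$-module $V$. So $Z^{n-1}\to Z^n$ and
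    $B^n\to Z^n$ are bijective on all $\Hh^i(C,-)$, and again (a) and
    (b) follow.
\end{proof}

The following lemma is what makes Proposition~\ref{pr:perm} applicable
when $\eps\neq0$.

\begin{lemma}\label{le:weyl}
    Let $G$ be a $p$-group and let $C$ satisfy the conditions of
    Lemma~\ref{le:orderp}\textup{(ii)}. Then $A^{n-1}(C)$ and $A^n(C)$
    are free $\Fp[\Delta_C]$-modules.
\end{lemma}

\begin{proof}
    The map $u=\eps\cup-$ is an isomorphism between the two modules. If
    $\eps=0$, both are zero. So let $p=2$ and $\chr F\ne2$. The group
    $\Delta_C$ acts faithfully on $K=E^C$.

    Let $\Delta'\subset\Delta$ be subgroups of $\Delta_C$ with
    $[\Delta:\Delta']=2$, and let $g\in\Delta\setminus\Delta'$. There
    is a nonzero $\beta\in K^{\Delta'}$ with $g\beta=-\beta$, and then
    $(1+g)(\beta)=(\beta)+(-\beta)=\eps$ in $H^1(K)$. If
    $x\in A^{n-1}(C)$ is fixed by $\Delta$, then
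    $x'=u^{-1}((\beta)\cup x)$ is fixed by $\Delta'$, and
    \begin{equation*}
        (1+g)x'=u^{-1}(\eps\cup x)=x.
    \end{equation*}
    Apply this along a chain of subgroups from $\Delta_C$ down to
    $\{1\}$, each of index $2$ in the one before. We find that every
    $\Delta_C$-fixed element is a norm. Thus
    $\Hh^0(\Delta_C,A^{n-1}(C))=0$, and $A^{n-1}(C)$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}]
    Condition (4) says that $R^n(U)\to A^n(U)$ is bijective for all
    subgroups $U$. So (1)$\implies$(4) follows from \eqref{eq:ses} and
    \eqref{eq:AR}, and (4)$\implies$(2) follows from
    Lemma~\ref{le:orderp}. Each subgroup of order $p$ is conjugate to a
    subgroup of $S$, so (3)$\implies$(2) follows from \eqref{eq:three}
    and Lemma~\ref{le:orderp}.

    It remains to deduce (1) and (3) from (2). A module is projective
    over $G$ if and only if it is free over $S$, so we may assume that
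    $G=S$. Let $V$ be either $H^n(E)$ or $Q$. By (2) and
    Lemma~\ref{le:orderp}, $V$ is free over every $C$ of order $p$. In
    view of \eqref{eq:three}, we must show that $V$ is free over $G$.

    Consider the class $\mathcal{C}$ of $\Fp[G]$-modules $M$ such that
    \begin{equation*}
        \Hh^i(G,\Hom_{\Fp}(M,V))=0\qquad\text{for all } i\in\Z.
    \end{equation*}
    It is closed under direct summands and under arbitrary direct sums,
    since Tate cohomology commutes with products. If it contains two
    terms of a short exact sequence, it contains the third. By
    Shapiro's lemma it contains $\Fp[G]$ and each $\Fp[G/C]$ with
    $|C|=p$.

    By Lemmas~\ref{le:lift} and \ref{le:weyl},
    Proposition~\ref{pr:perm} applies to $Z^{n-1}$ and to $Z^n$. So
    both belong to $\mathcal{C}$. By \eqref{eq:ses} and \eqref{eq:Q},
    so do $B^n$, $H^n(E)$, and $Q$. In particular $V\in\mathcal{C}$.
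    The identity map of $V$ is therefore
    $\sum_{g\in G}g\varphi g^{-1}$ for some linear map
    $\varphi\colon V\to V$. Then $v=N_G\varphi(v)$ for all $v\in V^G$.
    Hence $\Hh^0(G,V)=0$, and $V$ is free.
\end{proof}

Suppose for the moment that $\xi_p\in F$, and let $C=\Gal(E/K)$ have
order $p$, with $E=K(\sqrt[p]{a})$. By Lemma~\ref{le:orderp}(i),
\begin{equation}\label{eq:ring}
    A^*(C)=H^*(K)/\ann(a).
\end{equation}
This graded ring is generated in degree one, by Theorem~\ref{th:bk},
and $A^0(C)=\Fp$.

\begin{proof}[Proof of Corollary~\ref{co:four}]
    Here $\eps=0$, so (1) implies (3) by Theorem~\ref{th:proj}. By
    \eqref{eq:AR}, each of (3) and (4) is equivalent to the freeness of
    $Z^{n-1}$ over $S$. If this holds, then $A^{n-1}(C)=0$ for all $C$
    of order $p$, which is (2) by \eqref{eq:ring}. Finally, (2) gives
    $A^{n-1}(C)=A^n(C)=0$ for all $C$, and (1) follows from
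    Lemma~\ref{le:orderp} and Theorem~\ref{th:proj}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:milnor}]
    If $\chr F\ne p$, apply Theorems~\ref{th:proj} and \ref{th:bk} with
    $T=\mu_p^{\otimes n}$. Let $\chr F=p$. We may assume that $G$ is a
    $p$-group. By a theorem of Izhboldin \cite{I}, $X=K_n^M(E)$ has no
    $p$-torsion. By the Bloch-Kato-Gabber theorem
    \cite[Theorem~2.1]{BK}, for every field $K$ of characteristic $p$
    the group $K^M_n(K)/p$ is naturally the kernel of the
    Artin-Schreier map $\Omega^n_K\to\Omega^n_K/d\Omega^{n-1}_K$.

    Let $U=\Gal(E/K)$. The source and the target of this map for $E$
    arise from those for $K$ by extension of scalars along the Galois
    extensions $E/K$ and $E^p/K^p$, respectively. Taking $U$-invariants
    gives $(X/pX)^U=K^M_n(K)/p$. So $X^U\to(X/pX)^U$ is surjective, and
    $H^1(U,X)$ has no $p$-torsion. Since it is killed by $|U|$, it is
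    zero. Thus $X$ is coflasque. If $X/pX$ is free over each $C$ of
    order $p$, then $\Hh^0(C,X)=0$ for each $C$, and $X/pX$ is free by
    Proposition~\ref{pr:detect}. The converse is clear.
\end{proof}

We now prove the theorem on heredity.

\begin{proof}[Proof of Theorem~\ref{th:projher}]
    We may assume that $p$ divides $|G|$. Suppose that $H^1(E)$ is
    projective, and take $C$ of order $p$ central in $S$. By
    Lemma~\ref{le:weyl} for $E/L$, the module $A^0(C)=\Fp$ is free over
    $S/C$, so $|S|=p$. The condition on $|G|$ in the exceptional case
    is thus automatic, and we may assume that $(p,n,m)\ne(2,1,2)$.

    Fix any $C$ of order $p$. Let $A=A^*(C)$ be the ring
    \eqref{eq:ring}, and let $J=\bigoplus J^i$ be the annihilator of
    $\eps$ in $A$. By Lemma~\ref{le:orderp},
    \begin{equation*}
        A^n=\eps A^{n-1}\qquad\text{and}\qquad J^{n-1}=0.
    \end{equation*}
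    By the same lemma and Theorem~\ref{th:proj}, it is enough to prove
    these two statements with $m>n$ in place of $n$. The first follows
    from $A^m=A^nA^{m-n}$. For the second we distinguish three cases.

    If $\eps=0$ in $A$, then $J=A$. So $A^{n-1}=0$, and hence
    $A^{m-1}=0$. In the remaining cases $p=2$ and $(a)\cup(-1)\ne0$.

    If $\chr F=0$, then $J$ is the image of the annihilator of
    $(a)\cup(-1)$, so $J=J^1A$ by Theorem~\ref{th:ovv}. For $n\ge2$ we
    obtain $J^{m-1}=J^{n-1}A^{m-n}=0$. For $n=1$ we have
    $A^1=\F_2\eps$, so $J^2=J^1\eps=0$, and $J^{m-1}=0$ for all
    $m\ge3$.

    If $\chr F>0$, then $\eps^2=0$, because $\eps$ comes from a finite
    field. For $n\ge2$ we obtain $\eps A^{n-2}\subset J^{n-1}=0$. Hence
    $\eps A^{n-1}=0$, so $A^{n-1}=J^{n-1}=0$ and $A^{m-1}=0$. For $n=1$
    we have $A^2=\F_2\eps^2=0$, so $A^{m-1}=0$ for all $m\ge3$.
\end{proof}

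\section{Examples of $H^n(E)$ Free over Prescribed
Subgroups}\label{se:ex}

We first show that no conjugacy class of subgroups can be omitted from
condition (2) of Theorem~\ref{th:proj}. The construction adapts the
free products of \cite[\S 4]{LMS}.

\begin{proposition}
    Let $G$ be a finite $p$-group, let $C_1,\dots,C_r$ represent the
    conjugacy classes of subgroups of order $p$, and let
    $n_1,\dots,n_r\ge1$. There is a Galois extension $E/F$ with group
    $G$ and $\xi_p\in F$ such that, for all $n\ge2$ and all $i$, the
    module $H^n(E)$ is free over $C_i$ if and only if $n>n_i$.
\end{proposition}

\begin{proof}
    Each $\Gamma_i=\Z_p^{n_i}$ is the absolute Galois group of a field
    of characteristic $0$, and the class of pro-$p$-groups with this
    property is closed under finite free pro-$p$ products
    (\cite[\S 2.3]{LMS} and \cite[Proposition~1.3]{EH}). So there is a
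    field $F$ of characteristic $0$ whose absolute Galois group is the
    free pro-$p$ product of $\Gamma_1,\dots,\Gamma_r$ and $|G|$ copies
    of $\Z_p$. Since $G_F$ is a pro-$p$-group, $\xi_p\in F$.

    Map $\Gamma_i$ onto $C_i$, with kernel
    $\Gamma_i'\cong\Z_p^{n_i}$, and map the generators of the other
    factors to the elements of $G$. Let $G_E$ be the kernel of the
    resulting surjection $G_F\to G$. For $n\ge2$ the cohomology of a
    free pro-$p$ product is the sum of the cohomology of its factors
    \cite[\S IV.1]{NSW}. With Shapiro's lemma this gives
    \begin{equation*}
        H^n(E)\cong H^n(G_F,\Fp[G])\cong
        \bigoplus_{i=1}^r\Ind_{C_i}^GH^n(\Gamma_i',\Fp).
    \end{equation*}
    As $\Gamma_i$ is abelian, the $i$th summand is a sum of
    $\binom{n_i}{n}$ copies of $\Fp[G/C_i]$. Finally, $\Fp[G/C_j]$ is
    free over $C_i$ exactly when $j\ne i$.
\end{proof}

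\begin{example*}
    Theorem~\ref{th:proj} does not hold for arbitrary pro-$p$-groups.
    Let $G=\langle\sigma,\tau\rangle\cong(\Z/p\Z)^2$ act on
    $V=\F_{p^2}[y]/(y^p)$, with $\sigma$ acting as $1+y$ and $\tau$ as
    $1+\lambda y$, where $\lambda\in\F_{p^2}\setminus\Fp$. Each
    $g\ne1$ acts as $1+uy$ with $u$ a unit, so $V$ is free over every
    subgroup of order $p$. But $N_G$ acts as
    $\lambda^{p-1}y^{2p-2}=0$, so $V$ is not free. Now $V$ is the first
    cohomology, with coefficients $\Fp$, of the normal subgroup $V^*$
    of $V^*\rtimes G$.
\end{example*}

\begin{example*}
    Theorem~\ref{th:projher} needs the root of unity. Let $p=5$,
    $T=\F_5$, $F=\F_2((s_1))\cdots((s_4))$, and $E=F\cdot\F_{32}$. The
    residue sequences give
    \begin{equation*}
        \dim H^n(E)=\sum_i\binom4i
        \dim H^{n-i}(G_{\F_{32}},\mu_5^{\otimes -i}).
    \end{equation*}
    Since $32$ has order $4$ modulo $5$, only $i=0$ and $i=4$
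    contribute. So $H^2(E)=0$ is free, while $H^4(E)$ has dimension $1$
    and is not.
\end{example*}

\section{When Does the Galois Group Act Trivially?}\label{se:triv}

In this section $\xi_p\in F$.

\begin{proof}[Proof of Theorem~\ref{th:triv}]
    For $y\in H^{n-1}(F)$ we have
    \begin{equation*}
        (\sigma-1)\big((\delta)\cup\res y\big)=
        (\sigma\delta/\delta)\cup\res y.
    \end{equation*}
    So the two conditions are sufficient, and the second is necessary.
    We assume that $G$ acts trivially and prove the first. Put
    $t=\sigma-1$ and $h=q/p$. Our assumption is that $tZ^n\subset B^n$.
    Let $\chi\in H^1(F)$ be as in Lemma~\ref{le:cup}.

    (1). \textit{$\cor(\delta)$ is a nonzero multiple of $\chi$.} Let
    $\beta=\prod_{i=0}^{h-1}\sigma^i\delta$. Then
    $\sigma\beta=\xi_p\beta$, so $\beta^p\in F$, and $(\beta^p)$ is a
    nonzero multiple of $\chi$. Since $q>2$,
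    \begin{equation*}
        N_{E/F}\,\delta=\prod_{j=0}^{p-1}\sigma^{jh}\beta=
        \xi_p^{\,hp(p-1)/2}\beta^p=\beta^p.
    \end{equation*}

    (2). \textit{$\cor H^n(E)\subset\chi\cup H^{n-1}(F)$.} Let
    $z\in Z^n$, and write $tz=dc$ with $c\in D^{n-1}$. Then
    $w=t^{q-1}c$ is fixed by $G$, and $dw=t^qz=0$. Applying
    Lemma~\ref{le:cup} to the cochain $t^{q-2}c$, we get
    \begin{equation*}
        \cor[z]=[t^{q-1}z]=[d(t^{q-2}c)]=-\chi\cup[w].
    \end{equation*}

    (3). \textit{If $b\in B^n$ and $t^{h-1}b=0$, then $b\in tB^n$.}
    Write $b=dc$, so that $t^{h-1}c\in Z^{n-1}$. Decompose
    $Z^{n-1}=Z'\oplus Z''$ by Lemmas~\ref{le:lift} and
    \ref{le:cyclic}. The component of $t^{h-1}c$ in the free module
    $Z''$ is killed by $t^{q-h+1}$, so it lies in $t^{h-1}Z''$. After
    changing $c$ by an element of $Z''$, we may assume that
    $t^{h-1}c\in Z'$. Then $t^{2h-1}c=0$. Since $2h-1\le q-1$ and
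    $D^{n-1}$ is free, $c\in tD^{n-1}$. Hence $b\in tB^n$.

    (4). \textit{The kernel of $\cor$ on $H^n(E)$ lies in
    $\res H^n(F)$.} Let $z\in Z^n$ with $\cor[z]=0$. By \eqref{eq:HK},
    $t^{q-1}z\in t^{q-1}B^n$, so after changing $z$ by a coboundary we
    have $t^{q-1}z=0$. Now decompose $Z^n$ by Lemma~\ref{le:cyclic}.
    The component of $z$ in the free summand lies in
    $tZ^n\subset B^n$. Discarding it, we may assume that $t^hz=0$. Then
    (3) applies to $tz$ and gives $tz=tb'$ with $b'\in B^n$. The
    cocycle $z-b'$ is fixed by $G$, so $[z]\in\res H^n(F)$.

    Now let $x\in H^n(E)$. By (1), (2), and the projection formula,
    there is a $y\in H^{n-1}(F)$ such that $x-(\delta)\cup\res y$ has
    corestriction zero. By (4), this difference lies in $\res H^n(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trivher}]
    The rings $H^*(E)$ and $H^*(F)$ are generated in degree one, which
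    settles the case $n=1$. Let $n\ge2$. By induction we may take
    $m=n+1$. Since $G$ is generated by elements of prime-power order,
    we may also assume that $G$ is cyclic of prime-power order. The
    case $|G|=p$ is \cite[Theorem~4]{LMS}.

    If $|G|$ is prime to $p$, then $H^n(E)=H^n(E)^G=\res H^n(F)$. If
    $|G|=p^k$ with $k\ge2$, then Theorem~\ref{th:triv} applies. In both
    cases, since $n\ge2$, the group $H^n(E)$ is spanned by products
    $x\cup\res y$ with $x\in H^{n-1}(E)$ and $y\in H^1(F)$. Multiplying
    by $H^1(E)$, we see that $H^{n+1}(E)$ is spanned by products
    $x'\cup\res y$ with $x'\in H^n(E)$. All of these are fixed by $G$.
\end{proof}

\begin{example*}
    In contrast with projectivity, triviality is not detected on
    subgroups of order $p$. Let $\kappa$ be a finite field that
    contains a primitive $p^2$th root of unity $\xi_{p^2}$ but no
    primitive $p^3$th root of unity. Let $E=\kappa((s))$ and
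    $F=\kappa((s^{p^2}))$, with $\sigma s=\xi_{p^2}s$. Then $H^1(E)$
    has basis $(\xi_{p^2})$, $(s)$, and
    $\sigma(s)=(s)+(\xi_{p^2})$. So $\sigma^p$ acts trivially and
    $\sigma$ does not.
\end{example*}

\end{document}
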